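# Monotone spectral density estimation for arbitrary linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isotonic regressions of the periodogram and of the log-periodogram, introduced by Anevski and Soulier as estimators of a monotone spectral density. For every linear process with square summable coefficients, whatever its memory, we show that both have a Chernoff limit at rate $n^{-1/3}$ if the innovations satisfy $x^3P(|\varepsilon_0|>x)\to0$. At every Lebesgue point of the transfer function this condition is also necessary, for each estimator. At such points we find the exact rate and all limit laws of the first estimator when the condition fails.

## 1. Introduction

In many stationary time series the power decreases as the frequency increases. Power law spectra and sums of AR(1) processes with positive coefficients are examples. If this ordering is all that one assumes, the spectral density can be estimated by isotonic regression, with no bandwidth to choose. A monotone spectral density may have a pole at the origin, may jump, and may vanish near $\pi$. One would therefore like a limit theory that puts no condition on the memory of the series.

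Let $X_1,\dots,X_n$ be observations from a centered stationary sequence whose spectral density $f$ is nonincreasing on $(0,\pi]$. Throughout, $t_0\in(0,\pi)$ is a point at which $f'(t_0)$ exists and is negative. The periodogram and the Fourier frequencies are
$$I_n(\lambda)=\frac1{2\pi n}\Big|\sum_{t=1}^nX_te^{-\mathrm it\lambda}\Big|^2,\qquad \lambda_k=\frac{2\pi k}n .$$

**Definition 1.** For $Y\in L^2(0,\pi)$, let $\operatorname{iso}(Y)$ be the left continuous version of the projection of $Y$ on the cone of nonincreasing functions.

Anevski and Soulier (2011) proposed two estimators.

(i) The isotonic regression of the periodogram is $\hat f_n=\operatorname{iso}(I_n)$.

(ii) The isotonic regression of the log-periodogram gives $\tilde f_n=\exp\operatorname{iso}(L_n)$. Here, with $\gamma$ denoting Euler's constant,
$$L_n(\lambda)=\log\{I_n(\lambda_k)\vee n^{-4}\}+\gamma,\qquad\lambda_k\le\lambda<\lambda_{k+1}.$$
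We have inserted the floor $n^{-4}$ because periodogram ordinates of discrete data can vanish. It has no asymptotic effect when the innovations have a bounded density (Remark 1).

They obtained the limit distribution of $\hat f_n(t_0)$ for causal linear processes with eight moments and $\sum(j^{1/2}|a_j|+j^{3/2}a_j^2)<\infty$. For long memory they used $\tilde f_n$, and sketched a proof for Gaussian processes with a regular spectral density. Applicability under long memory has since been regarded as the advantage of the less efficient $\tilde f_n$ [Matsuda and Miyatake (2021)].

We prove both limit theorems for all linear processes whose innovations satisfy
$$\lim_{x\to\infty}x^3P(|\varepsilon_0|>x)=0,\tag{T}$$
and we show that (T) cannot be weakened. In particular, $\hat f_n$ remains the more efficient estimator under long memory.

The closest other results concern weighted sums of periodogram ordinates. Giraitis and Koul (2013) prove asymptotic normality under long memory, assuming four moments and a differentiable transfer function. The non-Gaussian log-periodogram is treated by Velasco (2000), Faÿ, Moulines and Soulier (2002) and Faÿ (2010). They use Edgeworth expansions, which require smooth innovation laws. Our proofs use neither these expansions nor Bartlett's approximation, and they allow lattice innovations.

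Section 2 reduces the problem to a local process, and Section 3 shows that no estimator attains the rate $n^{-1/3}$ uniformly under fewer than three moments. The limit theorems are stated in Section 4, illustrated in Section 5 and proved in Section 6.

## 2. Identification of the estimators and of their limits

The function $\operatorname{iso}(Y)$ is the left derivative of the least concave majorant of $t\mapsto\int_0^tY$ [Anevski and Soulier (2011), Lemma 2]. This gives Groeneboom's switching relation:
$$\operatorname{iso}(Y)(t_0)\ge a\iff\sup_{t\ge t_0}\int_{t_0}^t(Y-a)\ \ge\ \sup_{t\le t_0}\int_{t_0}^t(Y-a).\tag1$$
In particular, $\operatorname{iso}$ preserves order.

Let $W$ be a standard two-sided Brownian motion and $\zeta=\arg\max_s\{W(s)-s^2\}$. The law of $\zeta$ is Chernoff's distribution. Put $t_*=\sup\{t\le\pi:f(t)>0\}$ and $\Lambda_\delta=[\delta,t_*-\delta]$, and note that $t_*>t_0$.

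The next lemma is a variant of the scheme of Anevski and Hössjer (2006). It asks only for one-sided bounds near the ends of the spectrum, which is why a pole does no harm.

**Lemma 1.** *Let $g$ be $f/f(t_0)$ or $\log f$, let $Y_n$ be random elements of $L^2(0,\pi)$, let $0<r_n\to0$, and put $v_n(s)=r_n^{-2}\int_{t_0}^{t_0+sr_n}(Y_n-g)$. Assume the following.*

*(C1) $v_n$ converges in law, uniformly on compact sets, to $\sigma W(s)+Vs$, where $\sigma\ge0$ and $V$ is independent of $W$.*

*(C2) For every $\delta>0$, $\sup\{|v_n(s)|/(1+|s|)^{3/2}:t_0+sr_n\in\Lambda_\delta\}=O_P(1)$.*

*(C3) $\lim_{\delta\to0}\limsup_nE\big[\int_0^\delta(g(t_0)-Y_n)^++\int_{t_*-\delta}^\pi(Y_n-g(t_0))^+\big]=0$.*

*Then, with $\zeta$ independent of $V$,*
$$r_n^{-1}\{\operatorname{iso}(Y_n)(t_0)-g(t_0)\}\xrightarrow{\mathcal L}(4\sigma^2|g'(t_0)|)^{1/3}\zeta+V.$$

*Proof.* Fix $x$ and put $y_n(s)=r_n^{-2}\int_{t_0}^{t_0+sr_n}(Y_n-g(t_0)-xr_n)$. Monotonicity and $g'(t_0)<0$ give $\int_{t_0}^t(g-g(t_0))\le-c(t-t_0)^2$ on $(0,t_*)$. By (C2),
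$$y_n(s)\le-cs^2+O_P(1)(1+|s|)^{3/2},\qquad t_0+sr_n\in\Lambda_\delta .$$
At the endpoints of $\Lambda_\delta$ this gives $r_n^2y_n\le-c'+o_P(1)$, with $c'>0$ independent of small $\delta$. Beyond them, $r_n^2y_n$ rises by at most $O(r_n)$ plus the variable in (C3). So, with probability as close to one as we wish, $y_n<0$ outside a fixed compact set for large $n$.

On compact sets, $y_n$ converges in law to $\sigma W(s)+(V-x)s+g'(t_0)s^2/2$. This process has a unique maximizer. By translation and scaling, the maximizer has the law of $(V-x)/|g'(t_0)|+(2\sigma/|g'(t_0)|)^{2/3}\zeta$. It is almost surely nonzero for all but countably many $x$. Now apply (1). ∎

## 3. Lower bound for the minimax risk

Anevski and Soulier showed that the minimax rate is no faster than $n^{-1/3}$. Heavy tails impose a second bound. Its proof is the two-point argument used for mean estimation by Devroye, Lerasle, Lugosi and Oliveira (2016).

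**Proposition 2.** *Let $2<q<3$ and $X_t=\varepsilon_t+\varepsilon_{t-1}$, with i.i.d. centered $\varepsilon_t$. There is $c>0$ such that, for every estimator $T_n$,*
$$\sup P\big(|T_n-f(t_0)|\ge cn^{2/q-1}\big)\ge1/4,$$
*the supremum being over innovation laws with $E|\varepsilon_0|^q\le2$.*

*Proof.* Put $p=1/(2n+2)$. Compare a symmetric sign with the same sign multiplied by $p^{-1/q}$ with probability $p$. The two laws of the data are within $1/2$ in total variation. The two values of $f(t_0)$ differ by $(p^{1-2/q}-p)(1+\cos t_0)/\pi$. ∎

## 4. Limit distribution results

**Assumption 1.** $X_t=\sum_{j\in\mathbb Z}a_j\varepsilon_{t-j}$, where $\sum a_j^2<\infty$ and the $\varepsilon_j$ are i.i.d. with mean zero and variance one.

The transfer function is $A(x)=\sum a_je^{-\mathrm ijx}$, and $f=|A|^2/2\pi$ almost everywhere. We call $t_0$ a *Lebesgue point* of $A$ if $\int_{-s}^s|A(t_0+x)-A_0|\,dx=o(s)$ as $s\to0$, for some $A_0$. Almost every point is a Lebesgue point, as is every point of continuity. Put
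$$\kappa=2\{\pi|f'(t_0)|/f(t_0)\}^{1/3},\qquad\tilde\kappa=(\pi^2/6)^{1/3}\kappa .$$

### 4.1. The estimator $\hat f_n$

**Theorem 3.** *Let Assumption 1 hold. If (T) holds, then*
$$n^{1/3}\{\hat f_n(t_0)-f(t_0)\}\xrightarrow{\mathcal L}f(t_0)\kappa\zeta.\tag2$$
*Conversely, if $t_0$ is a Lebesgue point of $A$, then (2) implies (T).*

### 4.2. The estimator $\tilde f_n$

**Theorem 4.** *Let Assumption 1 hold. If (T) holds, then*
$$n^{1/3}\{\log\tilde f_n(t_0)-\log f(t_0)\}\xrightarrow{\mathcal L}\tilde\kappa\zeta.\tag3$$
*Conversely, if $t_0$ is a Lebesgue point of $A$, then (3) implies (T).*

**Remark 1.** Suppose that $\varepsilon_0$ has a density bounded by $K$. Then $\sum u_j\varepsilon_j$ has a density bounded by $\sqrt2K$ whenever $\sum u_j^2=1$ [Rudelson and Vershynin (2015)]. Also $EI_n(\lambda)\ge c/n$ for all $\lambda$, since $f\ge f(t_0)$ on $(0,t_0)$. Hence $P(I_n(\lambda_k)<n^{-4})\le Cn^{-3/2}$, and Theorem 4 holds without the floor.

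**Remark 2.** The constant printed in Theorem 6 of Anevski and Soulier (2011) is $(2\pi)^{1/3}\tilde\kappa$. The Brownian variance in their sketch should be $2\pi\cdot\pi^2/6=\pi^3/3$ rather than $2\pi^4/3$. Taking logarithms thus costs only the factor $(\pi^2/6)^{1/3}\approx1.18$.

### 4.3. The limit distributions without condition (T)

Put $U_j=\varepsilon_j^2-1$. From now on, $r_n$ is the smallest $r\ge n^{-1/3}$ such that
$$E\min\{|U_0|/r,\ U_0^2/(nr^2)\}\le1.\tag4$$
Apart from the lower cutoff, $nr_n$ is Klass's $K$-function of $U_0$. By dominated convergence $r_n\to0$. If $E|\varepsilon_0|^q<\infty$ with $2<q\le3$, then $r_n=O(n^{2/q-1})$, which is the rate in Proposition 2. Define
$$\alpha_n=n^{-1/3}/r_n\in(0,1],\qquad V_n=\frac1{nr_n}\sum_{j=1}^nU_j .$$
The sequence $V_n$ is tight (Lemma 7). So every subsequence contains one of the kind considered next.

**Theorem 5.** *Let Assumption 1 hold. Suppose that (T) holds or that $t_0$ is a Lebesgue point of $A$. Let $n\to\infty$ along a subsequence on which $\alpha_n\to\alpha$ and $V_n\xrightarrow{\mathcal L}V$, and take $\zeta$ independent of $V$.*

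*(i) We have $r_n^{-1}\{\hat f_n(t_0)/f(t_0)-1\}\xrightarrow{\mathcal L}\alpha\kappa\zeta+V$.*

*(ii) Suppose also that, for some $q\in(2,3)$ and $\epsilon>0$,*
$$E|\varepsilon_0|^q<\infty\quad\text{and}\quad r_n\ge n^{1-q/2+\epsilon}\ \text{ along the subsequence.}\tag{M}$$
*Then $r_n^{-1}\log\{\tilde f_n(t_0)/f(t_0)\}\xrightarrow{\mathcal L}\alpha\tilde\kappa\zeta+V$.*

By Lemma 7(b), none of these limits is identically zero. Thus $r_n$ is the exact rate of $\hat f_n(t_0)$ for every innovation law. Condition (M) is automatic if a moment of order greater than $8/3$ is finite. We do not know whether it can be dropped from (ii). Theorem 4 does not assume it.

## 5. Examples

**Example 1.** Every centered stationary Gaussian sequence with a spectral density has the law of a linear process. Hence (2) and (3) hold for all Gaussian sequences with nonincreasing $f$. This includes ARFIMA$(0,d,0)$ plus an independent AR(1) process with positive coefficient, for all $0<d<1/2$, even when $f\notin L^2$.

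**Example 2.** Let $P(|\varepsilon_0|>x)\sim cx^{-\nu}$ with $\nu>2$, and let $t_0$ be a Lebesgue point of $A$. For $\nu>3$ both estimators have Chernoff limits. For $\nu\le3$ we have $r_n\sim c'n^{2/\nu-1}$, condition (M) holds, and $V$ is $\nu/2$-stable. At $\nu=3$ each limit is the sum of a Chernoff variable and an independent $3/2$-stable variable. For $\nu<3$ only the stable variable remains.

**Example 3.** The Lebesgue point hypothesis cannot be removed from the converse in Theorem 3. Let $f(x)=2+\cos x$ and
$$A(x)=\overline{A(-x)}=\sqrt{2\pi f(x)}\exp(\mathrm i|x-t_0|^{-20}),\qquad0<x<\pi.$$
We show in Section 6.6 that (2) then holds whenever $E|\varepsilon_0|^{2.9}<\infty$.

## 6. Proofs of Theorems 3, 4 and 5

Fix a small $\delta$ and write $\Lambda=\Lambda_\delta$, $\mathcal K=\{k:\lambda_k\in\Lambda\}$ and $r=r_n$. We take $n$ large. Constants may depend on $\delta$ and on the process. We write $x\lesssim y$ for $x\le C(\log n)^Cy$.

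The *step version* of a function takes on $[\lambda_k,\lambda_{k+1})$ its value at $\lambda_k$. Since $\delta$ is arbitrary, the cells containing the endpoints of $\Lambda$ can be ignored. The *contribution* of a term $y$ of $Y_n-g$ is the process $r^{-2}\int_{t_0}^{t_0+sr}y$, for $t_0+sr\in\Lambda$. By Markov's inequality on dyadic blocks, a contribution satisfies (C2) if its absolute supremum over $|s|\le S$ has mean at most $CS^{5/4}$ for all $S\ge1$.

We often use the Rademacher–Menshov inequality. If $J$ ranges over the subintervals of an interval of $O(n)$ integers, then
$$E\Big|\sum_{k\in J}y_k\Big|^2\le\sum_{k\in J}u_k\ \text{ for all }J\quad\Longrightarrow\quad E\max_J\Big|\sum_{k\in J}y_k\Big|^2\le C\log^2n\sum_ku_k.\tag5$$
Here $E$ may be the integral with respect to any measure.

We also need to *split the innovations at a level $m$*. Let $\varepsilon_j^\circ=\varepsilon_j$ if $\varepsilon_j^2\le m$. Otherwise let $\varepsilon_j^\circ$ be an independent draw from the law of $\varepsilon_0$ given $\varepsilon_0^2\le m$. Let $\varepsilon^{(1)}_j$ and $\varepsilon^{(2)}_j$ be the centered versions of $\varepsilon_j^\circ$ and $\varepsilon_j1\{\varepsilon_j^2>m\}$. These are two independent i.i.d. sequences, and
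$$E(\varepsilon_j-\varepsilon_j^{(1)}-\varepsilon_j^{(2)})^2\le1/m.\tag6$$

### 6.1. The Fourier transform of the data

Let $h(x)=(2\pi n)^{-1/2}\sum_{t=1}^ne^{\mathrm itx}$. Then $K_n=|h|^2$ is Fejér's kernel, the functions $h(\cdot-\lambda_k)$, $k$ modulo $n$, are orthonormal, and $|h(x)|\le Cn^{-1/2}\min(n,1/|x|)$ on $[-\pi,\pi]$. We have $I_n=|w|^2$, where
$$w(\lambda)=\sum_jb_j(\lambda)\varepsilon_j,\qquad b_j(\lambda)=\frac1{2\pi}\int_{-\pi}^\pi A(x)h(x-\lambda)e^{-\mathrm ijx}dx.\tag7$$
Put
$$\Gamma(\lambda,\mu)=Ew(\lambda)\overline{w(\mu)}=\int f(x)h(x-\lambda)\overline{h(x-\mu)}\,dx,\qquad f_n(\lambda)=\Gamma(\lambda,\lambda).$$
Then $I_n=f_n+D_n+Q_n$, with
$$D_n=\sum_j|b_j|^2U_j,\qquad Q_n=\sum_{i\ne j}b_i\bar b_j\varepsilon_i\varepsilon_j .$$

**Lemma 6.** *The following hold uniformly in $\lambda,\mu\in\Lambda$ and distinct $k,l\in\mathcal K$.*

*(a) $\|b(\lambda)\|_p\le C_pn^{1/p-1/2}$ for $2\le p<\infty$, $\|b(\lambda)\|_\infty\lesssim n^{-1/2}$, and $c\le f_n(\lambda)\le C$.*

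*(b) For all $u$, $\|\int_\Lambda ub\|_2^2\le Cn^{-1}\int_\Lambda|u|^2$ and $\|\sum_{\mathcal K}u_kb(\lambda_k)\|_2^2\le C\sum|u_k|^2$.*

*(c) $\int_\delta^\pi|f_n-f|\lesssim1/n$. The same holds for the step version of $f_n$.*

*(d) $|\Gamma(\lambda,-\mu)|\lesssim1/n$ and $|\Gamma(\lambda_k,\lambda_l)|\lesssim1/|k-l|$. The covariance matrix of $(w(\lambda_k),w(\lambda_l))\in\mathbb R^4$ has eigenvalues at least $c$.*

*(e) Let $H=n^{-1/10}$ and $\mathcal K_*=\{k:|\lambda_k-t_0|\le H\}$. Then $\sum_{k\ne l\in\mathcal K_*}|\Gamma(\lambda_k,\lambda_l)|^2\to0$.*

*Proof.* For $|x|\le\delta/2$ and $\lambda\in[\delta,\pi]$ we have $|h(x\pm\lambda)|\le Cn^{-1/2}$. For other $x$, $A$ is bounded. In particular, replacing $f$ by $\bar f=\min\{f,f(\delta/2)\}$ changes the values of $\Gamma$ in question by $O(1/n)$. Also $f\ge c$ on $|x|\le t_*-\delta/2$.

Part (a) follows from these facts and the Hausdorff–Young inequality, since $\|h\|_{L^{p/(p-1)}}\le C_pn^{1/p-1/2}$ and $\|h\|_{L^1}\lesssim n^{-1/2}$.

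By Parseval's identity, the left sides in (b) are $\int f|(u1_\Lambda)*h|^2$ and $\int f|\sum u_kh(\cdot-\lambda_k)|^2$. On $|x|\le\delta/2$ use the Cauchy–Schwarz inequality. Elsewhere use, respectively, that convolution with $h$ has norm $(2\pi/n)^{1/2}$ on $L^2$, and orthonormality.

Since $\bar f$ has bounded variation on the circle,
$$\int|\bar f(\lambda+x)-\bar f(\lambda)|d\lambda\le C|x|,\qquad\sum_{k=1}^n|\bar f(\lambda_k+x)-\bar f(\lambda_k)|\le C(1+n|x|).\tag8$$
Together with $\int|x|K_n\lesssim1/n$, this gives (c).

The first two bounds in (d) follow from the pointwise bound on $h$. A unit linear form in $(w(\lambda_k),w(\lambda_l))$ has variance $\int f|p|^2$, where $p$ is a combination of the four functions $h(\cdot\pm\lambda_k)$, $h(\cdot\pm\lambda_l)$ with $\int|p|^2=1/2$. Only $O(1/n)$ of this mass lies outside $|x|\le t_*-\delta/2$. This proves (d).

In (e) we may use $\bar f$, at a cost $O(H^2)$. Bessel's inequality then bounds the sum by
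$$\sum_{k\in\mathcal K_*}\int\{\bar f(\lambda_k+x)-\bar f(\lambda_k)\}^2K_n(x)\,dx.$$
For $|x|\le\sqrt H$ the differences are $O(\sqrt H)$, because $f'(t_0)$ exists. By (8), this range gives $\lesssim\sqrt H$. The remaining range gives at most $CnH/(n\sqrt H)$. ∎

### 6.2. The diagonal term

Let $\vartheta_n\le1$ be the left side of (4) at $r=r_n$. It equals $1$ whenever $r_n>n^{-1/3}$. With $T=nr$,
$$E|U_0|1\{|U_0|>T\}\le\vartheta_nr,\qquad EU_0^21\{|U_0|\le T\}\le\vartheta_nnr^2,\qquad nP(|U_0|>T)\le\vartheta_n.\tag9$$

**Lemma 7.** *(a) $E|V_n|\le C\sqrt{\vartheta_n}$, and $E|D_n(\lambda)|\le C\sqrt{\vartheta_n}\,r$ on $\Lambda$.*

*(b) Condition (T) is equivalent to $\vartheta_n\to0$. If $V_n\xrightarrow{\mathcal L}V$ along a subsequence on which $\liminf\vartheta_n>0$, then $P(V<0)>0$.*

*(c) Suppose that (T) holds or that $t_0$ is a Lebesgue point of $A$. The contributions of $D_n/f(t_0)$ and of the step version of $D_n/f_n$ satisfy (C2), and equal $sV_n+o_P(1)$ uniformly on compact sets.*

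*Proof.* Truncating at $T$ and centering, we get from (9), for real weights $u_j$,
$$E\Big|\sum u_jU_j\Big|\le2\sqrt{\vartheta_n}\,r\,(\|u\|_1+\sqrt n\|u\|_2).\tag{10}$$
With Lemma 6(a) this proves (a).

Condition (T) says that $P(|U_0|>y)=o(y^{-3/2})$. By integration, this makes the left side of (4) tend to zero at $r=n^{-1/3}$. Conversely, if $\vartheta_n\to0$, then eventually $T=n^{2/3}$, and the last bound in (9) gives (T).

Next, $e^{-x}-1+x$ is comparable to $\min(|x|,x^2)$ for $x\ge-2$, and $U_0/T\ge-1$. Hence $Ee^{-V_n}\ge1+c\vartheta_n$ and $Ee^{-2V_n}\le C$. By uniform integrability $Ee^{-V}>1$, which proves (b).

In (c), condition (C2) follows from (a), and so does the rest under (T). At a Lebesgue point, $|A_0|^2=2\pi f(t_0)$. Let $b^0$ be given by (7) with $A_0$ in place of $A$. Then $|b_j^0|^2=f(t_0)n^{-1}1\{1\le j\le n\}$, and
$$\int_{|\lambda-t_0|\le Sr}\|b-b^0\|_2^2\,d\lambda\le C\int_{|x-t_0|\le2Sr}|A-A_0|^2dx+\frac{C}{Snr}=o(r).$$
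The last step uses that $A$ is bounded near $t_0$. The same bound holds for the step version, since $\sum_{k=1}^nK_n(x-\lambda_k)=n/2\pi$.

The weights $u_j=|b_j|^2-|b_j^0|^2$ satisfy $\|u\|_1\le C\|b-b^0\|_2$ and $\|u\|_3\le Cn^{-2/3}$. Since $\|u\|_2\le\|u\|_1^{1/4}\|u\|_3^{3/4}$, (10) gives
$$E|D_n-f(t_0)rV_n|\le Cr\|b-b^0\|_2^{1/4}.$$
By Jensen's inequality, the integral of this over $|\lambda-t_0|\le Sr$ is $o(r^2)$. Finally, $f_n\to f(t_0)$ uniformly on that set. ∎

### 6.3. Proof of Theorem 5(i)

**Lemma 8.** *The contribution of $Q_n/f(t_0)$ satisfies (C2). It converges in law, jointly with $V_n$, to $(2\pi\alpha^3)^{1/2}W$, with $W$ independent of $V$.*

*Proof.* For an interval $J\subset\Lambda$, put $M_{ij}=\operatorname{Re}\int_Jb_i\bar b_j$. By Lemma 6(a) and (b), $M$ is positive semidefinite, with $\|M\|_{\rm op}\le C/n$ and trace at most $C|J|$. Hence
$$\|M\|_{\rm HS}^2\le C|J|/n,\qquad|M_{ij}|\lesssim|J|/n,\qquad\sum_jM_{ij}^2\le\|M\|_{\rm op}M_{ii}\lesssim|J|/n^2 .$$
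So $E(\int_JQ_n)^2\le C|J|/n$. Also $EQ_n(\lambda)^2\le C$. Apply (5) to cells of length about $1/n$, and use the pointwise bound inside the cells. For $|J|\ge1/n$ this gives
$$E\sup_{J'\subset J}\Big(\int_{J'}Q_n\Big)^2\lesssim|J|/n.\tag{11}$$

When $r\le n^{-3/10}$, the logarithms can be removed. Let $\varepsilon_j'$ be the centered version of $\varepsilon_j1\{|U_j|\le T\}$, and build $Q_n'$ from these variables. By (9), $E(\varepsilon_0-\varepsilon_0')^2\le2r$. Therefore $Q_n-Q_n'$ satisfies (11) with an extra factor $r$, and is negligible.

Also by (9), $\mu_4:=E\varepsilon_0'^4\le Cn^{2/5}$. Decoupling [Vershynin (2018), Theorem 6.1.1] replaces the second factor in $\sum_{i\ne j}M_{ij}\varepsilon'_i\varepsilon'_j$ by an independent copy, at the cost of a factor $4$ in the $L^4$ norm. Expanding the fourth power then gives
$$E\Big(\int_JQ_n'\Big)^4\le C\Big\{\|M\|_{\rm HS}^4+\mu_4\sum_i\Big(\sum_jM_{ij}^2\Big)^2+\mu_4^2\sum_{i,j}M_{ij}^4\Big\}\le C\frac{|J|^2}{n^2}.$$
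Kolmogorov's criterion gives tightness of the contribution, and the bound $C\sqrt S\alpha_n^{3/2}$ for its expected supremum over $|s|\le S$. When $r>n^{-3/10}$, (11) bounds this expectation by $\lesssim\sqrt Sn^{-1/20}$. This proves (C2), and the whole lemma if $\alpha=0$.

Let $\alpha>0$. It remains to treat the finite dimensional distributions. Let $u_0\neq0$ be a step function with compact support, put $u(\lambda)=u_0((\lambda-t_0)/r)$, and now let $M_{ij}=\operatorname{Re}\int ub_i\bar b_j$. Then $\|M\|_{\rm op}\le C/n$, $\sum M_{jj}^2\le Cr^2/n$, and
$$2\|M\|_{\rm HS}^2=\iint u(\lambda)u(\mu)\{|\Gamma(\lambda,\mu)|^2+|\Gamma(\lambda,-\mu)|^2\}\,d\lambda\,d\mu .$$
The second term is $o(r/n)$ by Lemma 6(d). Let $\Gamma_0$ be $\Gamma$ with $f$ replaced by the constant $f(t_0)$, so that $|\Gamma_0|^2=2\pi f^2(t_0)K_n(\lambda-\mu)/n$. Uniformly on the support of $u$,
$$\int_\Lambda|\Gamma-\Gamma_0|^2d\mu\le\frac Cn\int\{\bar f(x)-f(t_0)\}^2K_n(x-\lambda)\,dx+\frac C{n^2}=o(1/n).$$
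Hence $2\sum_{i\ne j}M_{ij}^2\sim2\pi f^2(t_0)(r/n)\int u_0^2$.

A standardized quadratic form with zero diagonal, in i.i.d. centered variables with four moments, is asymptotically normal if the ratio of its operator norm to its Hilbert–Schmidt norm tends to zero [Bhansali, Giraitis and Kokoszka (2007), Theorem 2.1]. This extends to infinite matrices by taking finite sections. Here the ratio is $O((nr)^{-1/2})$.

Split the innovations at a fixed level $m$ and apply this theorem to $\varepsilon^{(1)}$. Up to $O_P(n^{-1/6})$, $V_n$ is a function of the independent sequence $\varepsilon^{(2)}$. The forms in $\varepsilon$ and in $\varepsilon^{(1)}$ differ in $L^2$ by at most $C\|M\|_{\rm HS}\|\varepsilon_0-\varepsilon_0^{(1)}\|_{L^2}$. Letting $m\to\infty$ gives both normality and independence. ∎

Now apply Lemma 1 with $Y_n=I_n/f(t_0)$ and $\sigma^2=2\pi\alpha^3$. Lemmas 6(c), 7(c) and 8 give (C1) and (C2). Since $I_n\ge0$, the first integral in (C3) is at most $\delta$. By Lemma 6(c), the second has mean at most $\delta+o(1)$. This proves Theorem 5(i). ∎

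### 6.4. Proof of Theorem 5(ii)

We first smooth the logarithm, and then compare with Gaussian innovations. Identify $\mathbb C$ with $\mathbb R^2$ and put
$$B_{kj}=b_j(\lambda_k)/\sqrt{f_n(\lambda_k)},\qquad Z_k=\sum_jB_{kj}\varepsilon_j,\qquad\ell(z)=\log|z|^2.$$
Let $G,G_k$ be independent standard complex normal variables. Then $\ell(G)$ has mean $-\gamma$ and variance $\pi^2/6$.

For $0\le i\le\log_2n$, let $\mathcal K_i=\{k\in\mathcal K:|\lambda_k-t_0|\le2^ir\}$, so that $|\mathcal K_i|\le C2^inr$. With $J$ ranging over intervals, define
$$\|y\|_*=\max_i\frac{2^{-i}}{nr^2}\max_{J\subset\mathcal K_i}\Big|\sum_{k\in J}y_k\Big|.$$
The step function with values $y_k$ contributes at most $C\|y\|_*(1+|s|)$. Moreover,
$$\|y\|_*\le\sum_kp_k|y_k|,\qquad\text{where }\ p_k=\sum_{i:k\in\mathcal K_i}\frac{2^{-i}}{nr^2},\quad\sum_kp_k\lesssim\frac1r.\tag{12}$$

Let $\chi$ be a real radial Schwartz function on $\mathbb R^2$ whose Fourier transform is $1$ on $|\xi|\le1$ and $0$ on $|\xi|\ge2$. Put $\psi=\ell-\ell*\chi$. Averaging over circles gives $\psi(z)=\int_{|y|>|z|}\{\ell(z)-\ell(y)\}\chi(y)dy$. So $\psi$ has a logarithmic singularity at $0$ and decays rapidly at infinity. Since $\Delta\ell$ is $4\pi$ times the point mass at $0$, we have $\hat\psi(\xi)=-4\pi\{1-\hat\chi(\xi)\}/|\xi|^2$.

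Let $R=\log^2n$ and $\phi(z)=\ell(z)-\psi(Rz)$. Then $\phi=\ell*R^2\chi(R\,\cdot)$, and its derivatives of each fixed positive order are $\lesssim1$. Put $\Psi=\nabla^2\phi-2\,\mathrm{Id}$. Fourier inversion, rotation invariance and $\Delta\phi=4\pi R^2\chi(R\,\cdot)$ give
$$E\phi(G)=-\gamma+O(e^{-cR^2}),\qquad E\Psi(G)=O(e^{-cR^2}).\tag{13}$$

**Lemma 9.** *Under Assumption 1 alone, $L_n$ satisfies (C3), and*
$$E\big\|\big(L_n(\lambda_k)-\log f_n(\lambda_k)-\gamma-\phi(Z_k)\big)_k\big\|_*\to0 .$$

*Proof.* Put $R'=n^{1/4}$. For small $u$ we have $|Ee^{\mathrm iu\varepsilon_0}|\le e^{-u^2/4}$. By Lemma 6(a) and (d), for $k\ne l$,
$$|Ee^{\mathrm i\xi\cdot(Z_k,Z_l)}|\le e^{-c|\xi|^2},\qquad\xi\in\mathbb R^4,\ |\xi|\le4R'.\tag{14}$$
The $k$th coordinate in the lemma equals $\psi_1(Z_k)$ plus a remainder, where $\psi_1(z)=\psi(Rz)-\psi(R'z)$.

Because of the floor, the remainder is $\lesssim(1+R'|Z_k|)^{-3}$ in absolute value. Esseen's concentration inequality and (14) show that $Z_k$ falls in any disc of radius $1/R'$ with probability at most $C/R'^2$. By (12), the expected norm of the remainder is $\lesssim n^{-1/2}/r\to0$.

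The Fourier transform of $\psi_1$ is bounded and supported in $R\le|\xi|\le2R'$. That of $\psi_1^2$ is supported in $|\xi|\le4R'$ and bounded by $\int\psi_1^2\le CR^{-2}$. Fourier inversion and (14) give
$$|E\psi_1(Z_k)\psi_1(Z_l)|\le Ce^{-cR^2}\quad(k\ne l),\qquad E\psi_1^2(Z_k)\le CR^{-2}.$$
By (5), $E\|(\psi_1(Z_k))_k\|_*\le C\alpha_n^{3/2}R^{-1}\log n\to0$.

We turn to (C3), where the constants do not depend on $\delta$. Since $(L_n(\lambda_k)-\log f(t_0))^+\le C\{I_n(\lambda_k)+n^{-4}\}$, Lemma 6(c) bounds the mean of the second integral by $C\delta+o(1)$.

In the first integral, frequencies below $2n^{-1/2}$ give $\lesssim n^{-1/2}$. Let $n^{-1/2}\le\lambda\le t_0/2$. Monotonicity gives $f(x)\le C/|x|$, so (7) yields $\|b(\lambda)\|_\infty\lesssim(n\lambda)^{-1/2}\le n^{-1/4}$. Also $f_n(\lambda)\ge f(t_0)/2$. Hence the real or the imaginary part of $w(\lambda)$ has characteristic function bounded by $e^{-c\xi^2}$ on $|\xi|\le n^{1/5}$. Esseen's inequality gives $P(I_n(\lambda)\le y)\le C(\sqrt y+n^{-1/5})$. Thus $E(\log f(t_0)-L_n(\lambda_k))^+\le C$ in this range, and (C3) follows. ∎

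For a sequence $x$, put $Z_k(x)=\sum_jB_{kj}x_j$ and
$$\eta_k(x)=\phi(Z_k(x))+\gamma-\sum_j|B_{kj}|^2(x_j^2-1).$$
For $x=\varepsilon$ the subtracted sum is $D_n(\lambda_k)/f_n(\lambda_k)$. Subtracting it centers the second derivatives of $\eta$, and this is what allows fewer than three moments.

Let $N=(N_j)$ be i.i.d. standard normal and independent of $\varepsilon$. The next proof uses Lindeberg's method, with a smoothed maximum as in Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013).

**Lemma 10.** *Assume (M). Let $F_n$ be a maximum of at most $n^3$ linear forms on $\mathbb R^{\mathcal K}$, each bounded by $C\|\cdot\|_*$. Let $\omega:\mathbb R\to\mathbb R$ be bounded with three bounded derivatives. Let $\theta\in\mathbb R$, with $\theta=0$ if $\alpha=0$. Then*
$$E\big[\{\omega(F_n(\eta(\varepsilon)))-\omega(F_n(\eta(N)))\}e^{\mathrm i\theta V_n}\big]\to0 .$$

*Proof.* Replace the maximum of the forms $c$ by $R^{-1}\log\sum_ce^{Rc}$. The error is at most $3/\log n$. This turns $\omega\circ F_n$ into a bounded function $\Phi$ whose first three derivatives are $\lesssim1$ with respect to $\|\cdot\|_*$.

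Independently for each $j$, let $x_j=\varepsilon_j$ with probability $t$ and $x_j=N_j$ otherwise. Write $x^{j,y}$ for $x$ with its $j$th coordinate set to $y$. Then
$$\frac d{dt}E\big[\Phi(\eta(x))e^{\mathrm i\theta V_n}\big]=\sum_jE\big[\{\Phi(\eta(x^{j,\varepsilon_j}))-\Phi(\eta(x^{j,N_j}))\}e^{\mathrm i\theta V_n}\big].\tag{15}$$
Strictly, we interpolate only for $|j|\le j_0$ and then let $j_0\to\infty$. All bounds below are uniform in $j_0$ and $t$.

The first two derivatives of $y\mapsto\eta(x^{j,y})$ at $0$ are the vectors
$$\eta_j'=\big(\nabla\phi(Z_k(x^{j,0}))\cdot B_{kj}\big)_k,\qquad\eta_j''=\big(B_{kj}^\top\Psi(Z_k(x^{j,0}))B_{kj}\big)_k .$$
The $k$th Taylor remainder is $\lesssim\min(|yB_{kj}|^2,|yB_{kj}|^3)\le|yB_{kj}|^q$. For vectors $z,v,v'$, expanding first in $v'$ and then in $v$ gives
$$\big|\Phi(z+v+v')-\Phi(z)-\Phi'(z)(v+v')-\tfrac12\Phi''(z)[v,v]\big|\lesssim\|v\|_*^q+\|v\|_*^{q-2}\|v'\|_*+\|v'\|_*^{q/2}.$$
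Young's inequality absorbs the middle term. Take $v=y\eta_j'$ and $v'=y^2\eta_j''/2$. Then $\Phi(\eta(x^{j,y}))$ equals a polynomial $c_0+c_1y+c_2y^2$, up to an error
$$\lesssim|y|^q\Big\{\sum_kp_k|B_{kj}|^q+\|\eta_j'\|_*^q+\|\eta_j''\|_*^{q/2}\Big\}.\tag{16}$$
The coefficients and the expression in braces are independent of $(\varepsilon_j,N_j)$. Put $\tau=n^{1-q/2}$, so that $\tau/r\le n^{-\epsilon}$. We sum the three terms in braces over $j$. By (12), the first gives $\lesssim\tau/r$.

*The second term.* Let $m_j=\sum_kp_k|B_{kj}|^2$. Then $\sum m_j\lesssim1/r$ and $m_j\lesssim1/(nr)$. Replacing $x^{j,0}$ by $x$ changes $\eta_j'$ by $\lesssim|x_j|m_j$ in norm. By Lemma 6(b),
$$\sum_j\Big|\sum_{k\in J}\nabla\phi(Z_k(x))\cdot B_{kj}\Big|^2\lesssim|J|.$$
So (5), with counting measure in $j$, gives
$$\sum_jE\|\eta_j'\|_*^2\lesssim\frac1{nr^3}+\frac1{nr^2}\lesssim1.\tag{17}$$
Also $\|\eta_j'\|_*\lesssim n^{-1/2}/r\le n^{-1/6}$. The second term therefore gives $\lesssim n^{-(q-2)/6}$.

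*The third term.* Consider the expectation of the product of an entry of $\Psi(Z_k(x^{j,0}))$ and an entry of $\Psi(Z_l(x^{j,0}))$. Replacing the coordinates one at a time by normal variables changes it by $\lesssim\sum_i(|B_{ki}|+|B_{li}|)^q\lesssim\tau$. For $k\ne l$, Gaussian interpolation and Lemma 6(d) then replace the pair by $(G_k,G_l)$, at a cost $\lesssim1/|k-l|$. By (13), the expectation is $\lesssim\tau+(1+|k-l|)^{-1}$ in absolute value. Hence
$$E\Big|\sum_{k\in J}\eta_{jk}''\Big|^2\lesssim(1+|\mathcal K_i|\tau)\sum_{k\in J}|B_{kj}|^4,\qquad J\subset\mathcal K_i.$$
Since $\sum_j|B_{kj}|^4\le C/n$ and $nr\tau\ge1$, (5) gives
$$\sum_jE\|\eta_j''\|_*^2\lesssim\frac\tau{nr^2}.\tag{18}$$
Also $\|\eta_j''\|_*\lesssim m_j$. By Hölder's inequality,
$$\sum_jE\|\eta_j''\|_*^{q/2}\lesssim r^{-(2-q/2)}\Big(\frac\tau{nr^2}\Big)^{q/2-1}=(\tau/r)^{q/2}.$$
So the errors (16) are negligible in (15).

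*The polynomial.* The first two moments of $\varepsilon_j$ and $N_j$ agree. Hence the polynomial gives nothing in (15) if $\theta=0$ or $j\notin[1,n]$. Otherwise $\alpha>0$, and (M) forces $q>8/3$.

The matching moments allow us to replace the factor $e^{\mathrm i\theta U_j/T}$ of $e^{\mathrm i\theta V_n}$ by $e^{\mathrm i\theta U_j/T}-1$. This is at most $C|U_j/T|^a$ in modulus, for every $a\in[0,1]$. Take $a=(q-1)/2$ for the linear term and $a=(q-2)/2$ for the quadratic term. We have $|c_1|\lesssim\|\eta'_j\|_*$, $|c_2|\lesssim\|\eta_j''\|_*+\|\eta_j'\|_*^2$ and $T\ge n^{2/3}$. By (17), (18) and the Cauchy–Schwarz inequality, the total is
$$\lesssim\sum_{j=1}^nE\big[n^{-5/9}\|\eta_j'\|_*+n^{-2/9}(\|\eta_j''\|_*+\|\eta_j'\|_*^2)\big]\lesssim n^{-5/9+1/2}+n^{-2/9+1/6}\to0.\qquad∎$$

We now evaluate $\eta(N)$. By (12), its diagonal term has expected norm $\lesssim n^{-1/2}/r\to0$.

Consider first the windows with $2^ir>H$. By Lemma 6(d) and (13), $|E\phi(Z_k(N))+\gamma|\lesssim1/n$. The Gaussian Poincaré inequality and Lemma 6(b) then give $E|\sum_{k\in J}\{\phi(Z_k(N))+\gamma\}|^2\lesssim|J|$. By (5), these windows add $\lesssim(nHr^2)^{-1/2}\to0$ to the expected norm.

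The other windows lie in $\mathcal K_*$. By Lemma 6(d) and (e), the covariance matrices of $(Z_k(N))_{k\in\mathcal K_*}$ and $(G_k)_{k\in\mathcal K_*}$ differ by $o(1)$ in Hilbert–Schmidt norm. By Pinsker's inequality, their laws differ by $o(1)$ in total variation. Moreover, $\ell(G_k)-\phi(G_k)$ has mean $O(e^{-cR^2})$ and variance $O(R^{-2})$.

We may therefore apply Doob's inequality and Donsker's theorem to the i.i.d. variables $\ell(G_k)+\gamma$. They show that $\|\eta(N)\|_*=O_P(\alpha_n^{3/2})+o_P(1)$, and that the contribution of $\eta(N)$ converges to $(\pi^3\alpha^3/3)^{1/2}W$.

Lemma 10 transfers these facts to $\eta(\varepsilon)$. Taking $F_n=\|\cdot\|_*$ gives (C2), and negligibility if $\alpha=0$. If $\alpha>0$, taking for $F_n$ the modulus of continuity of the contribution on its grid gives tightness. Taking a single linear form gives the finite dimensional limits and their independence of $V$.

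With Lemmas 6(c), 7(c) and 9, this verifies the conditions of Lemma 1 for $Y_n=L_n$, $g=\log f$ and $\sigma^2=\pi^3\alpha^3/3$. Theorem 5(ii) follows. ∎

### 6.5. Proofs of Theorems 3 and 4

Under (T), Lemma 7 gives $r_n=n^{-1/3}$ eventually and $V_n\to0$ in probability. All moments of order less than three are finite, so (M) holds. Theorem 5 yields (2) and (3).

Now let $t_0$ be a Lebesgue point and suppose that (T) fails. Choose a subsequence on which $\liminf\vartheta_n>0$, $\alpha_n\to\alpha$ and $V_n\xrightarrow{\mathcal L}V$. If (2) held, Theorem 5(i) would show that $\alpha\kappa\zeta+V$ and $\alpha\kappa\zeta$ have the same law. The characteristic function of $V$ would then be $1$ near the origin, so $V=0$. This contradicts Lemma 7(b) and proves Theorem 3.

The same argument rules out (3) whenever the subsequence can be chosen to satisfy (M). Let $\nu=\sup\{p:E|\varepsilon_0|^p<\infty\}$. If $\nu>8/3$, then (M) always holds.

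If $2<\nu\le8/3$, choose $2<q<\nu<p<3$ with $2/p-1>1-q/2$. Were $r_n\le n^{2/p-1}$ for all large $n$, (9) would give $P(|\varepsilon_0|>x)=O(x^{-p})$, which is false. So $r_n>n^{2/p-1}$ on a subsequence. There (M) holds and $\vartheta_n=1$.

It remains to treat $\nu=2$, where we bound $\tilde f_n$ from above. Put $\rho(y)=E\varepsilon_0^21\{\varepsilon_0^2>y\}$ and write $\rho(n)=n^{-e_n}$. Then $e_n>0$ for $n\ge n_0$, and $\liminf e_n=0$. Restrict to those $n$ for which $e_n=\min_{n_0\le k\le n}e_k$, and further so that $V_n\xrightarrow{\mathcal L}V$. With $m=\lceil n^{2/3}\rceil$ we have $\rho(m)\le\rho(n)^{2/3}$. By (9), $r\ge\rho(n)/2$. Hence
$$r=n^{-o(1)},\qquad\vartheta_n=1,\qquad\rho(m)^2=o(r).$$
Write $y_k\simeq y'_k$ if $\|y-y'\|_*\to0$ in probability. This holds whenever $\max_J|\sum_{k\in J}(y_k-y_k')|=O_P(n^{1-c})$ for some $c>0$.

Split the innovations at level $m$. Put $\mu_k=Z_k(\varepsilon^{(2)})$ and $\varsigma^2=\operatorname{var}\varepsilon_0^{(1)}=1-\rho(m)+O(1/m)$. By (6), $\phi(Z_k)\simeq\phi(Z_k(\varepsilon^{(1)})+\mu_k)$.

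Condition on $\varepsilon^{(2)}$. We have $|\varepsilon_j^{(1)}|\le2\sqrt m$. The Efron–Stein inequality, a second order Taylor expansion and Lemma 6(b) bound the conditional variance of $\sum_{k\in J}\phi(Z_k(\varepsilon^{(1)})+\mu_k)$ by
$$\lesssim m|J|+m\sum_j\Big(\sum_{k\in J}|B_{kj}|^2\Big)^2\lesssim m|J|.$$
By Lindeberg replacement and Lemma 6(d), the conditional mean of each summand is within $\lesssim(m/n)^{1/2}$ of $E_G\phi(\varsigma G+\mu_k)$. Here $E_G$ integrates over $G$ only. As in (13), $\phi$ can be replaced in this expectation by $\ell$. So (5) gives
$$\phi(Z_k)+\gamma\simeq E_G\ell(\varsigma G+\mu_k)+\gamma=\log\varsigma^2+\int_0^{|\mu_k|^2/\varsigma^2}\frac{1-e^{-t}}t\,dt .$$
The equality holds because both sides are smooth radial functions of $\mu_k$, with the same Laplacian and the same value at $0$. The right side is $\log\varsigma^2+|\mu_k|^2/\varsigma^2-P_k$, with $0\le P_k\le|\mu_k|^2/\varsigma^2$. This defines $P_k$ for all $k$, and $\max_kEP_k\to0$.

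Now expand $|\mu_k|^2$. By Lemma 6(b), its off-diagonal part summed over $J$ has variance at most $C|J|$. Its diagonal part differs from $\rho(m)+D_n(\lambda_k)/f_n(\lambda_k)$ by $O(n^{-1/6})$ in $L^1$. Finally, $\log\varsigma^2+\rho(m)/\varsigma^2=O(\rho(m)^2+1/m)=o(r)$. With (5) and Lemma 9, we obtain
$$L_n(\lambda_k)+P_k\simeq\log f_n(\lambda_k)+\varsigma^{-2}D_n(\lambda_k)/f_n(\lambda_k).$$
Let $Y_n\ge L_n$ be the step function with the values on the left. By Lemmas 6(c), 7(c) and 9, Lemma 1 applies to it with $\sigma=0$. Therefore
$$r^{-1}\log\{\tilde f_n(t_0)/f(t_0)\}\le r^{-1}\{\operatorname{iso}(Y_n)(t_0)-\log f(t_0)\}\xrightarrow{\mathcal L}V.$$
Under (3) the left side would tend to zero in probability, forcing $V\ge0$. This contradicts Lemma 7(b) and proves Theorem 4. ∎

### 6.6. Proof for Example 3

Here $r_n\le n^{-3/10}$ eventually. So the proof of Lemma 8 applies at the scale $n^{-1/3}$, and gives the limit $\sqrt{2\pi}W$ and (C2). We show that $D_n$ is negligible at that scale.

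Let $|\lambda-t_0|\le n^{-1/5}$, and split the integral in (7) at $|x-t_0|=2n^{-1/5}$. The outer part has squared $\ell^2$ norm $O(n^{-4/5})$. In the inner part the phase has second derivative at least $cn^{22/5}$, and the amplitude has supremum and variation $O(n^{3/2})$. Van der Corput's lemma bounds the inner coefficients by $Cn^{-7/10}$, and their $\ell^2$ norm is bounded. The von Bahr–Esseen inequality gives
$$E|D_n(\lambda)|\le C\|b(\lambda)\|_{2.9}^2=O(n^{-2/5}).$$
Elsewhere on $\Lambda$, Lemma 7(a) gives $E|D_n|\le Cn^{-3/10}$.

So the expected supremum of the contribution over $|s|\le S$ is at most $CSn^{-1/15}$ for $S\le n^{2/15}$. For larger $S$ it is at most $CSn^{1/30}\le CS^{5/4}$. Lemma 1 now yields (2). ∎
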